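\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand\g{\mathfrak g}
\newcommand\ga{\widehat{\mathfrak g}}
\renewcommand\k{\mathfrak k}
\newcommand\rr{\mathfrak r}
\newcommand\C{\mathbb C}
\newcommand\vac{\mathbf 1}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title{The Jacobi identity and conformal embeddings in $so(V)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the Symmetric Space Theorem of Goddard, Nahm and Olive from one identity of linear algebra. The identity gives both implications, including the fact that the level is one, for arbitrary orthogonal representations. It also restricts the complex levels at which a subalgebra of $so(V)$ can be conformally embedded.
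\end{abstract}
\maketitle

\section{Introduction}
This paper concerns conformal embeddings in the simple affine vertex algebra $V_k(so(V))$. It contains:
\begin{enumerate}
\item a short, self-contained proof of the Symmetric Space Theorem, in the vertex algebra form of \cite[Theorem 3.1]{AKMPP};
\item an extension of the argument to complex levels and to subalgebras not assumed to be reductive.
\end{enumerate}

A reductive subalgebra $\k\subset so(V)$ is conformally embedded at level $k$ when the Sugawara vectors of $\k$ and $so(V)$ agree in $V_k(so(V))$. The theorem says that, for a proper subalgebra and a positive integer level, this happens exactly when $k=1$ and $V$ is the isotropy representation of a semisimple symmetric pair $(\k\oplus V,\k)$.

We know of three earlier proofs. Goddard, Nahm and Olive \cite{GNO} use the free fermion construction of the level one modules; that the level must be one is a separate result \cite{AGO}. Daboul \cite{Dab} computes the squared norm of the Jacobi tensor in terms of the coset central charge, whose vanishing gives conformality by the theory of unitary Virasoro modules. That computation is made at level one and for $V$ irreducible over $\mathbb R$, and both reductions are quoted. Adamovi\'c, Kac, M\"oseneder Frajria, Papi and Per\v{s}e \cite{AKMPP} treat the whole statement. One of their implications uses the very strange formula and Virasoro unitarity. The other uses Kostant's theorems on pairs of Lie type \cite{Kos99}, the description of $V_k(so(V))$-modules, and an estimate on singular vectors.

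The proof below uses none of these tools and makes no reduction to irreducible $V$. Beyond linear algebra, it needs only the Poincar\'e--Birkhoff--Witt theorem and Cartan's criterion for semisimplicity. Conformality means that an explicit operator $\Omega$ on $so(V)=\bigwedge^2V$ is the identity, and the Leibniz rule gives
\[
\Omega(u\wedge v)\,w=(Cu\wedge v+u\wedge Cv)\,w+2\big(k\,[u,v]w+[v,w]u+[w,u]v\big).
\]
Here $C$ is a Casimir operator of $\k$ on $V$, and $[\cdot,\cdot]:\bigwedge^2V\to\k$ is the candidate bracket. If $\Omega=I$, the cyclic sum of this formula gives the Jacobi identity, and its contraction determines $C$ and forces $k=1$. Read from right to left at $k=1$, the formula gives the other implication.

Several ingredients are known. The criterion $\Omega=I$ is a form of the criterion of Adamovi\'c and Per\v{s}e \cite{AP}, and we include a proof. The operator $\Omega$ also appears as the matrix of conformal weights of the currents in \cite{HKOC}. The candidate bracket goes back to \'E.~Cartan and Kostant \cite{Kos56} (see also \cite{MS}), and is normalized here as in \cite{GNO,Dab,AKMPP}. The expansion of the Casimir operator on $\bigwedge^2V$ is the algebra behind the Weitzenb\"ock formula for $2$-forms; Wang and Ziller \cite{WZ} used this Casimir operator to study isotropy representations. Closest to our argument are the computations in $\bigwedge^4V$ of \cite[Section 3.1]{AKMPP3} and \cite[Lemma 3.2]{AKMPP}, which correspond to our cyclic sum. The simplification comes from keeping the whole identity, and not only its alternating part.

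\section{Conformal embeddings}\label{CE}
Let $V$ be a complex vector space of dimension $n$ with a nondegenerate symmetric form $\la\cdot,\cdot\ra$. Put $\g=so(V)$ and $(x,y)=\frac12\tr_V(xy)$. Until Section \ref{CL}, $k$ is a positive integer, and $\k\subset\g$ is the complexified Lie algebra of a compact connected non-trivial Lie group $K$ acting faithfully on $V$ and preserving $\la\cdot,\cdot\ra$.

The universal affine vertex algebra $V^k(\g)$ is the vacuum module of the affine algebra $\ga$, with relations
\[
[x_{(p)},y_{(q)}]=[x,y]_{(p+q)}+p\,k\,\delta_{p+q,0}\,(x,y),\qquad x_{(p)}\vac=0\quad(p\ge0).
\]
It is graded by $\deg\vac=0$ and $\deg x_{(p)}=-p$. The simple vertex algebra $V_k(\g)$ is its quotient by the largest graded $\ga$-submodule not containing $\vac$. Since $x_{(1)}y_{(-1)}\vac=k(x,y)\vac$, the map $y\mapsto y_{(-1)}\vac$ from $\g$ to $V_k(\g)$ is injective. The image of $\k$ generates a vertex subalgebra $\widetilde V(k,\k)$.

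\subsection{The Sugawara vector}
Let $\kappa_\k$ be the Killing form of $\k$, and consider the invariant form
\begin{equation}\label{B}
B(x,y)=2k\,(x,y)+\kappa_\k(x,y),\qquad x,y\in\k.
\end{equation}
Elements of the real Lie algebra of $K$ act semisimply, with imaginary eigenvalues, on $V$ and on $\k$. As $V$ is faithful, $B$ is negative definite on this real form, hence nondegenerate. Fix a $B$-orthonormal basis $\{X_a\}$ of $\k$ and set
\begin{equation}\label{sug}
\omega_\k=\sum_a (X_a)_{(-1)}(X_a)_{(-1)}\vac .
\end{equation}
This is the usual Sugawara vector. Indeed, the center and the simple ideals of $\k$ are mutually $B$-orthogonal. On the center $B=2k(\cdot,\cdot)$, and on a simple ideal of level $k_j$ and dual Coxeter number $h_j^\vee$ the form $B$ is $2(k_j+h_j^\vee)$ times the normalized one.

The case $\k=\g$ defines $\omega_\g$. One says that $\widetilde V(k,\k)$ is \emph{conformally embedded} in $V_k(\g)$ if $\omega_\k=\omega_\g$ in $V_k(\g)$.

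\subsection{The criterion}
Define $\Omega\in\operatorname{End}(\g)$ by
\begin{equation}\label{Om}
\Omega y=\sum_a\Big(2k\,(X_a,y)X_a+[X_a,[X_a,y]]\Big).
\end{equation}
It preserves $\k$. For $y,z\in\k$, the invariance of $B$ gives
\[
B(\Omega y,z)=2k(y,z)+\sum_aB\big(X_a,(\ad y)(\ad z)X_a\big)=B(y,z).
\]
Therefore
\begin{equation}\label{onk}
\Omega y=y\qquad\text{for all }y\in\k .
\end{equation}

\begin{lemma}[cf. \cite{AP}]\label{crit}
Let $n\ge3$. Then $\omega_\k=\omega_\g$ in $V_k(\g)$ if and only if $\Omega=I$.
\end{lemma}
\begin{proof}
For $X,y\in\g$, the commutation relations give
\[
y_{(1)}X_{(-1)}X_{(-1)}\vac=\big(2k\,(X,y)X+[X,[X,y]]\big)_{(-1)}\vac .
\]
Hence $y_{(1)}\omega_\k=(\Omega y)_{(-1)}\vac$. Taking $\k=\g$ and using \eqref{onk}, we get $y_{(1)}\omega_\g=y_{(-1)}\vac$. So $d=\omega_\g-\omega_\k\in V^k(\g)$ satisfies
\[
y_{(1)}d=(y-\Omega y)_{(-1)}\vac\qquad\text{for all }y\in\g.
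\]
If $d$ vanishes in $V_k(\g)$, it follows that $\Omega=I$.

Conversely, if $\Omega=I$, every $y_{(1)}$ kills $d$. Since $\g=[\g,\g]$, these operators generate all the $y_{(p)}$ with $p>0$. By the Poincar\'e--Birkhoff--Witt theorem, the graded submodule generated by $d$ then lies in degrees $\ge2$. It does not contain $\vac$, so $d$ vanishes in $V_k(\g)$.
\end{proof}

\section{Symmetric Space Theorem}\label{SS}

\begin{theorem}[{\bf Symmetric Space Theorem}]\label{SST}
Let $K$ be a compact connected non-trivial Lie group, acting faithfully on $V$ and preserving $\la\cdot,\cdot\ra$. Let $\k$ be its complexified Lie algebra and $k$ a positive integer. Then $\widetilde V(k,\k)$ is conformally embedded in $V_k(so(V))$ if and only if both of the following hold:
\begin{enumerate}
\item $k=1$ or $\k=so(V)$;
\item the bracket of $\k$ and its action on $V$ extend to a semisimple Lie algebra structure on $\rr=\k\oplus V$ such that $(\rr,\k)$ is a symmetric pair, and the direct sum of some invariant form on $\k$ with $\la\cdot,\cdot\ra$ is a nondegenerate invariant form on $\rr$.
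\end{enumerate}
\end{theorem}

\begin{rem}
The identity embedding $\k=so(V)$ is conformal at every level, so it is a necessary exception to the conclusion $k=1$. This exception is left implicit in \cite{AKMPP}. As in that paper, the level is measured against $\frac12\tr_V$ for every $n$.
\end{rem}

\subsection{The basic identity}
For $u,v\in V$, define $u\wedge v\in\g$ by $(u\wedge v)w=\la v,w\ra u-\la u,w\ra v$. These elements span $\g$, and for $x\in\g$ we have
\begin{equation}\label{wedge}
(x,u\wedge v)=\la xu,v\ra,\qquad [x,u\wedge v]=xu\wedge v+u\wedge xv .
\end{equation}
Put
\[
C=\sum_aX_a^2\in\operatorname{End}(V),\qquad [u,v]=\sum_a\la X_au,v\ra X_a\in\k,
\]
\[
J(u,v,w)=[u,v]w+[v,w]u+[w,u]v\in V.
\]
The element $[u,v]$ is characterized by
\begin{equation}\label{br}
B(x,[u,v])=\la xu,v\ra\qquad\text{for all }x\in\k,
\end{equation}
so it is skew-symmetric and $\k$-equivariant in $u,v$. The Casimir operator $C$ commutes with $\k$ and is symmetric for $\la\cdot,\cdot\ra$. Its symmetry gives
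\begin{equation}\label{anti}
Cu\wedge v+u\wedge Cv=C\circ(u\wedge v)+(u\wedge v)\circ C .
\end{equation}

\begin{lemma}
For all $u,v,w\in V$,
\begin{equation}\label{key}
\Omega(u\wedge v)\,w=(Cu\wedge v+u\wedge Cv)\,w+2(k-1)\,[u,v]w+2J(u,v,w).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{Om} and \eqref{wedge},
\[
\Omega(u\wedge v)=2k\,[u,v]+Cu\wedge v+u\wedge Cv+2\sum_aX_au\wedge X_av .
\]
Apply this to $w$, and observe that
\[
\sum_a(X_au\wedge X_av)w=\sum_a\big(\la X_av,w\ra X_au-\la X_au,w\ra X_av\big)=[v,w]u+[w,u]v.\qedhere
\]
\end{proof}

Both implications also use the following observation. Suppose that $\rr=\k\oplus V$ is a Lie algebra whose bracket extends that of $\k$ and its action on $V$, with $[V,V]\subset\k$. Its Killing form $\kappa$ satisfies
\begin{equation}\label{kill}
\kappa(\k,V)=0,\qquad \kappa(x,y)=\kappa_\k(x,y)+\tr_V(xy)\quad(x,y\in\k).
\end{equation}
Thus, at level $k=1$, the restriction of $\kappa$ to $\k$ is $B$.

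\subsection{From symmetric pairs to conformal embeddings}

\begin{prop}\label{if}
Let $n\ge3$. Assume that $(\rr,\k)$ is a symmetric pair, with $\rr$ semisimple and $\rr/\k\cong V$ as $\k$-modules. Then $\widetilde V(1,\k)$ is conformally embedded in $V_1(\g)$.
\end{prop}
\begin{proof}
Take $k=1$, and identify the $\k$-module $V$ with the $(-1)$-eigenspace of the involution. On $V$ we have $\kappa(u,v)=\la Su,v\ra$, where $S$ is invertible, symmetric and commutes with $\k$. Like every invertible complex matrix, $S$ has a square root $T$ that is a polynomial in $S$. Then $T$ commutes with $\k$, and $\kappa(T^{-1}u,T^{-1}v)=\la u,v\ra$. After changing the identification by $T^{-1}$, we may therefore assume that $\kappa=B\oplus\la\cdot,\cdot\ra$.

Since $\kappa$ is invariant, the bracket of $\rr$ on $V$ satisfies \eqref{br}. It is thus the bracket defined above, and $J=0$. Now \eqref{anti} and \eqref{key} give
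\[
\Omega y=Cy+yC\qquad\text{for all }y\in\g .
\]
For $y\in\k$ this reads $y=2Cy$, by \eqref{onk}. So $2C$ is the identity on $\k V$. But $\rr=[\rr,\rr]$ implies $\k V=V$. Hence $C=\frac12I$ and $\Omega=I$, and Lemma \ref{crit} applies.
\end{proof}

\subsection{From conformal embeddings to symmetric pairs}

\begin{prop}\label{onlyif}
Let $n\ge3$ and $\k\ne\g$. If $\widetilde V(k,\k)$ is conformally embedded in $V_k(\g)$, then $k=1$ and condition {\rm(2)} of Theorem \ref{SST} holds.
\end{prop}
\begin{proof}
By Lemma \ref{crit}, $\Omega=I$.

\smallskip\noindent\emph{The Jacobi identity.}
Sum \eqref{key} over the cyclic permutations of $u,v,w$. The expressions
\begin{align*}
(u\wedge v)w&=\la v,w\ra u-\la w,u\ra v,\\
(Cu\wedge v+u\wedge Cv)w&=\big(\la v,w\ra Cu-\la w,u\ra Cv\big)+\big(\la Cv,w\ra u-\la Cw,u\ra v\big)
\end{align*}
have cyclic sum zero. What remains is $0=2(k-1)J+6J=2(k+2)J$. Hence $J=0$, and \eqref{key} becomes
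\begin{equation}\label{red}
u\wedge v=Cu\wedge v+u\wedge Cv+2(k-1)[u,v].
\end{equation}

\smallskip\noindent\emph{The level.}
Let $\{e_i\}$ be an orthonormal basis of $V$. From the definitions,
\[
\sum_i(u\wedge e_i)e_i=(n-1)u,\qquad \sum_i(u\wedge Ce_i)e_i=(\tr C)u-Cu,\qquad \sum_i[u,e_i]e_i=Cu .
\]
Put $v=e_i$ in \eqref{red}, apply both sides to $e_i$, and sum over $i$. This gives
\[
(n-1-\tr C)\,I=(2k+n-4)\,C .
\]
Since $2k+n-4\ne0$, the operator $C$ is a scalar. The same equation then gives $2C=\frac{n-1}{k+n-2}\,I$. Substituting in \eqref{red}, we obtain
\[
(k-1)\big(u\wedge v-2(k+n-2)[u,v]\big)=0 .
\]
If $k\neq1$, every $u\wedge v$ lies in $\k$, contrary to $\k\ne\g$. So $k=1$ and $C=\frac12I$. In particular $V=CV=\k V$.

\smallskip\noindent\emph{The symmetric pair.}
Extend the bracket of $\k$ to $\rr=\k\oplus V$ by $[x,v]=-[v,x]=xv$ and by \eqref{br}. The Jacobi identity holds when at least one argument is in $\k$, because the bracket is $\k$-equivariant. It holds on $V$ because $J=0$. Thus $\rr$ is a Lie algebra, and $(\rr,\k)$ is a symmetric pair since $[V,V]\subset\k$. The form $\beta=B\oplus\la\cdot,\cdot\ra$ is nondegenerate, and it is invariant by \eqref{br} and the $\k$-invariance of its summands.

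By \eqref{kill}, the kernel of the invariant form $\kappa-\beta$ contains $\k$. This kernel is an ideal, so it also contains $\k V=V$. Hence $\kappa=\beta$ is nondegenerate, and $\rr$ is semisimple by Cartan's criterion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{SST}]
If $\k\ne\g$, then $n\ge3$ because $\k\neq0$, and Propositions \ref{if} and \ref{onlyif} give the two implications.

If $\k=\g$, the embedding is conformal and (1) holds, so it remains to check (2). Adjoin to $V$ an orthogonal vector $e$ with $\la e,e\ra=-1$, and take $\rr=so(V\oplus\C e)=\g\oplus(V\wedge e)$. It is semisimple because $n\ge2$, and conjugation by the reflection in $e$ makes $(\rr,\g)$ a symmetric pair. By \eqref{wedge}, the two summands are orthogonal for $\frac12\tr$, and $(u\wedge e,v\wedge e)=\la u,v\ra$.
\end{proof}

\section{Embeddings at complex levels}\label{CL}
The same argument applies beyond the integrable case.

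\begin{cor}
Let $n\ge3$ and $k\in\C\setminus\{0,2-n\}$. Let $\k$ be any proper Lie subalgebra of $\g=so(V)$ on which the form \eqref{B} is nondegenerate, and define $\omega_\k$ by \eqref{sug}. If $\omega_\k=\omega_\g$ in $V_k(\g)$, then
\[
k\in\{1,\ -2,\ 2-n/2\}.
\]
At $k=1$, the equality $\omega_\k=\omega_\g$ is equivalent to condition {\rm(2)} of Theorem \ref{SST}.
\end{cor}
\begin{proof}
The group $K$ was used only to show that $B$ is nondegenerate. For $\k$ this is now assumed, and for $\g$ the form \eqref{B} equals $2(k+n-2)(\cdot,\cdot)$. Apart from this, Lemma \ref{crit} and Proposition \ref{onlyif} use only that the numbers $k$, $k+n-2$, $k+2$ and $2k+n-4$ are nonzero. So Propositions \ref{if} and \ref{onlyif} hold, with the same proofs, whenever $k\notin\{-2,\,2-n/2\}$.
\end{proof}

\begin{rem}
Both additional levels occur. Examples are $gl(m)\subset so(2m)$, $m\ge3$, at level $-2$, and $so(3)\times so(4)\subset so(7)$ at level $2-n/2=-3/2$; see \cite{AKMPP1} and \cite[Section 4]{AKMPP}.
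\end{rem}

\end{document}
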